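\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\newcommand{\sq}{\square}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Fr}{Fr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\head}[1]{\vspace{0.2cm}\noindent{\bf #1}}

\begin{document}
\title{Cubications mod flips in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a compact PL manifold with cubicated boundary. We prove that the marked cubications of $M$ extending the boundary, modulo flips, correspond bijectively to relative cobordism classes of normal crossing hypersurfaces. The flips can be kept among complexes in which two cubes meet in at most one face. The flip distance is bounded linearly by the bistellar distance plus a term measuring the links, and that term cannot be omitted in dimensions at least six.
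\end{abstract}

\section{Introduction and statements}

{\bf Cubications and flips.}
We work in the PL category. Throughout, $I=[0,1]$ and $M$ is a compact $n$-manifold, $n\ge2$, possibly with boundary. A {\em ball complex} is a finite decomposition of a polyhedron into balls with disjoint interiors, the boundary of each ball being a union of others. A (marked) {\em cubication} of $M$ is a ball complex on $M$ whose cells are combinatorial cubes. Thus cubes are embedded, but two of them may share several maximal faces. The cubication is {\em strict} if any two cubes are disjoint or intersect in a single face. We write $|X|$ for the number of cubes of $X$.

A {\em flip} replaces a ball of $X$ that is isomorphic to a union of facets of $I^{n+1}$ by the union of the remaining facets. It does not alter $\partial X$. We write $X\sim X'$, and call $X$ and $X'$ {\em flip equivalent}, if flips and an isotopy fixing $\partial M$ take $X$ to $X'$.

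\head{Dual hypersurfaces.}
A {\em hypersurface} in $M$ is the image of a proper codimension-one immersion with normal crossings. In suitable charts with values in $\R^n$ or $\R^{n-1}\times[0,\infty)$ it is a union of coordinate hyperplanes, other than the boundary. Hypersurfaces $H,H'$ with the same boundary are {\em cobordant} if $H\times0\cup\partial H\times I\cup H'\times1$ is the boundary of a hypersurface in $M\times I$. The midcubes of a cubication $X$ form its dual hypersurface $H(X)$. For a cubication $Z$ of $\partial M$, let $\N(M,Z)$ be the set of cobordism classes of hypersurfaces with boundary $H(Z)$.

\head{Previous work.}
Habegger asked whether flips connect all cubications of a manifold (\cite{Ki}, Problem 5.13). For closed $M$, Funar \cite{F1} showed that the class of $H(X)$ is an obstruction and that every class occurs. He conjectured that it is a complete invariant of marked cubications. The $2$-sphere and the disc are treated in \cite{Th,F1,BEE}, and the case of closed orientable surfaces follows from \cite{NO}. The main theorem of \cite{F2} counts the flip classes for all compact surfaces with prescribed boundary. See also \cite{Ko}, where a non-local move is added.

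In higher dimensions the strongest result is that of Adiprasito and Liu \cite{AL}: two cubications of a manifold are related by flips if and only if their dual hypersurfaces are cobordant. Their statement has no boundary condition and does not record markings. Their proof shells a cubication of $M\times I$, which a priori controls the marking only up to pseudo-isotopy. It also allows non-strict complexes and gives no bound on the number of flips. We address these four points, without using their theorem.

\head{The main result.}
\begin{theorem}\label{main}
Let $M$ be a compact PL manifold and $Z$ a cubication of $\partial M$.
\begin{enumerate}
\item The map $X\mapsto H(X)$ is a bijection from the marked cubications of $M$ with boundary $Z$, modulo flips, to $\N(M,Z)$.
\item Flip equivalent strict cubications are joined by a sequence of flips all of whose terms are strict.
\end{enumerate}
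\end{theorem}

By the Pontryagin--Thom construction (\cite{We,Vo}; for the PL case see \cite{F1}, \S1.4, and \cite{F2}, \S1), $\N(M,Z)$ is either empty or a torsor under $[M/\partial M,\Omega^\infty S^\infty\R\mathbb P^\infty]$. In particular it is finite, since the stable homotopy groups of $\R\mathbb P^\infty$ are finite. We use this only in Section 7. For balls of dimension $2,3,4,5$ the group has order $2,8,2,1$ \cite{Li}. A quadrangulated $2$-sphere with an even number of squares extends over the $3$-ball \cite{Th,Mi}, and so its hexahedral meshes form exactly eight flip classes.

\begin{remark}\rm
For a connected surface $\Sigma$ the group has the order of $\Z/2\Z\oplus H_1(\Sigma;\Z/2\Z)$, in agreement with the count in \cite{F2}. However, the invariant used there records only the class of $H(X)$ in $H_1(\Sigma,\partial\Sigma;\Z/2\Z)$ and the parity of the number of squares. It is not always complete. The $4\times1$ and $4\times2$ grids on an annulus have the same invariant, whereas flips preserve the parity of the edge paths between two boundary vertices.
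\end{remark}

\head{The number of flips.}
For $X\sim X'$ let $d_\sq(X,X')$ be the least number of flips needed. Let $d_\Delta(X,X')$ be the least number of bistellar moves taking the barycentric subdivision $\sd X$ to $\sd X'$, up to isotopy fixing $\partial M$. For a triangulated ball or sphere $L$, let $\lambda(L)$ be the least $q+s$ such that $q$ bistellar moves turn $L$ into a shellable complex with $s$ facets. For a cube $\tau$ of $X$ let $L_\tau$ be the order complex of the cubes strictly containing $\tau$, that is, the subdivided link. Put $\ell(X)=\sum_\tau\lambda(L_\tau)$. If all $L_\tau$ are shellable, as is always the case for $n\le3$, then $\ell(X)$ is at most $|X|$ times a constant depending on $n$.

\begin{theorem}\label{count}
\begin{enumerate}
\item There is a constant $c$, depending only on $n$, such that for all flip equivalent cubications of all compact $n$-manifolds
\[c^{-1}d_\Delta(X,X')\le d_\sq(X,X')\le c\,\bigl(d_\Delta(X,X')+\ell(X)+\ell(X')\bigr).\]
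\item For $n\ge6$ no computable function of $d_\Delta(X,X')+|X|+|X'|$ bounds $d_\sq(X,X')$ from above, even for $M=S^n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{surf}
Fix a compact connected surface and a cubication of its boundary. If two cubications with at most $N$ squares are flip equivalent up to a homeomorphism fixing the boundary, then they are so by $O(N)$ flips.
\end{corollary}

This order is optimal, since a flip creates at most four squares. We do not know whether $\ell(X)$ can be replaced by $|X|$ in Theorem \ref{count} when $n=4,5$.

\section{Outline of the proof}

{\bf Conventions.}
We use standard PL topology \cite{RS}, including collars and two forms of the Alexander trick.
\begin{itemize}
\item[(A1)] A homeomorphism of $M$ that is the identity on $\partial M$ and outside a ball is isotopic to the identity rel $\partial M$.
\item[(A2)] An isomorphism between the face posets of ball complexes is induced by a homeomorphism, unique up to isotopy. Both the homeomorphism and the isotopy are built cell by cell.
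\end{itemize}
By (A2) we may parametrize the cells of a cubication by Euclidean cubes. We fix such a parametrization on $Z$. Moving $X$ and $X'$ by isotopies that agree on $\partial M$ does not affect whether $X\sim X'$. The frontier of $N\subset M$ is $\Fr N=N\cap\overline{M\setminus N}$.

For cubicated manifolds with the same boundary complex, $X\approx X'$ means that flips and an {\em isomorphism} fixing the boundary take $X$ to $X'$. By (A1), for balls this implies $X\sim X'$. A sequence of flips is {\em thorough} if every interior cell of the initial complex lies, at some step, in the interior of the ball being replaced.

A union of facets of a cube is a ball if and only if it contains exactly one facet from some opposite pair (\cite{BEE}, Lemma 1). We regard a sequence of flips as a {\em shelling}: $(n+1)$-cubes are attached one at a time along such balls.

We use the following theorem of Pachner \cite{Pa} and Casali \cite{Ca}.
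\begin{itemize}
\item[(PC)] Two triangulations of a compact PL manifold that coincide on the boundary are related by bistellar moves and an isomorphism fixing the boundary.
\end{itemize}
Moreover every triangulated PL sphere bounds a shellable ball \cite{Pa}, so $\lambda(L)$ is finite.

\head{Cubical cones.}
For a simplicial complex $L$, let $C(L)=\bigcup_{\rho\in L}I^\rho$, inside the cube with one coordinate $x_w$ for each vertex $w$. Its faces $[\sigma,\rho]$, where $\sigma\subset\rho\in L$, are given by $x_w=1$ on $\sigma$ and $x_w=0$ off $\rho$. Put
\[L^w=C(L)\cap\{x_w=1\},\qquad L^\sq=\bigcup_wL^w.\]
Then $L^\sq$ is the usual cubical subdivision of $L$, and $C(L)$ is a cone over it. Also $L^w$ is isomorphic to the cubical cone on the link of $w$. The boundary of a point is the $(-1)$-sphere $\{\emptyset\}$, whose cubical cone is a point. The void complex has empty cone.

\head{Normal cubes.}
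Near a point $p$ lying on $m$ sheets, a hypersurface $H$ cuts $M$ into local strata indexed by $\{-,0,+\}^m$. We regard them as the faces of an $m$-cube $F(p)$, whose vertices are the orthants. Their closures are manifolds. Conversely, a polyhedron that cuts a neighbourhood of $p$ into manifolds with these dimensions and incidences is a hypersurface near $p$, by the Alexander trick in the link. In particular hypersurfaces can be glued along boundaries, and $H$ is a hypersurface if $H\times\R$ is.

For $q$ near $p$, $F(q)$ is a face of $F(p)$. If $H$ is a subcomplex, $F$ is constant along each open cell $c$, and $F(c)\le F(c')$ for $c'\le c$. For $H=H(X)$ and a simplex $\rho$ of $\sd X$, viewed as a chain of cubes, $F(\rho)=\min\rho$. A submanifold is {\em transverse} to $H$ if it meets $H$ in a hypersurface with the same normal cubes.

\head{Inflating a hypersurface.}
Let $Y$ be a cubication in which $H$ is a subcomplex. Let $Y_H$ be the complex with cubes $c\times\phi$, where $c\in Y$ and $\phi\le F(c)$. It is obtained by inserting a layer of cubes along each sheet.

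The cell dual to $c$ is cut by $H$ into pieces indexed by $\phi\le F(c)$. Each piece is the dual cell of $c$ in a closed local stratum, and hence a ball. The pieces and their traces on $\partial M$ have the same incidences as the dual cells of $Y_H$. Coning cell by cell gives a homeomorphism from $Y_H$ to $M$ taking dual cells to pieces, unique up to isotopy. In this way $Y_H$ is a marked cubication with dual hypersurface $H\cup H(Y)$. If a submanifold $N$ is a subcomplex of $Y$ transverse to $H$, the homeomorphism can be built on $N$ first, and $N$ is then a subcomplex of $Y_H$.

For a triangulation $T$ in which $H$ is a subcomplex we put $Q(T,H)=(T^\sq)_H$. Its cubes are the $[\sigma,\rho]\times\phi$ with $\emptyset\ne\sigma\subset\rho\in T$ and $\phi\le F(\rho)$.

\head{Foldings.}
A {\em folding} of a cubical complex is a map to a cube that sends each cell isomorphically onto a face. A folding of a hypersurface on $B\subset M$ identifies all the $F(p)$, $p\in B$, with faces of one cube, compatibly with the inclusions $F(q)\le F(p)$. When several foldings are compared, unused coordinates are set to $0$.

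The local step of the proof is a relative form of Funar's theorem on mappable cubications \cite{F1}. We prove it by a different method.

\begin{proposition}\label{fold}
Two cubications of the $n$-ball with the same boundary are flip equivalent if they have foldings that agree on the boundary.
\end{proposition}

We then cut a cobordism into pieces supported in balls, which keeps control of the marking.

\begin{proposition}\label{inj}
If $\partial X=\partial X'$ and $H(X),H(X')$ are cobordant, then $X\sim X'$.
\end{proposition}

The next statement is proved in \cite{F1} for closed manifolds.

\begin{proposition}\label{surj}
If $X\sim X'$ then $H(X)$ and $H(X')$ are cobordant. Every class in $\N(M,Z)$ comes from a cubication with boundary $Z$.
\end{proposition}

These give the first part of Theorem \ref{main}. The second part is proved in Section 6.

\section{Folded balls are flip equivalent}

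\subsection{Sweeping}
Let $A$ be a cubicated $n$-manifold. Suppose that $\partial A=E\cup E'$, where the subcomplexes $E,E'$ are $(n-1)$-manifolds, possibly empty, meeting in their common boundary. The {\em lower end} $A\times0\cup E\times I$ and the {\em upper end} $A\times1\cup E'\times I$ have the same boundary. We call $(A,E)$ {\em sweepable} if a thorough sequence of flips and an isomorphism fixing the boundary take the lower end to the upper end.

A cube, with any union of facets as $E$, is sweepable by a single flip. Sweepability is unchanged by a flip in $A$, since each end contains a copy of $A$.

\begin{lemma}\label{glue}
Let $A=A_1\cup\dots\cup A_r$, where the $A_j$ are subcomplexes and $n$-manifolds with disjoint interiors. Put $E_j=A_j\cap(E\cup A_1\cup\dots\cup A_{j-1})$. If every $(A_j,E_j)$ is sweepable, so is $(A,E)$.
\end{lemma}
\begin{proof}
Attach $A_1\times I,\dots,A_r\times I$ in turn to the lower end of $A\times I$. The piece $A_j\times I$ meets what precedes it exactly in its own lower end. That end lies in the current cubication, because an $(n-1)$-cube of $E_j$ lies either in $E$ or in exactly one earlier $A_i$, and not in both. Replace it by the upper end of $A_j\times I$. After $r$ steps we reach the upper end of $A\times I$, and every interior cell of the lower end has been removed.
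\end{proof}

\subsection{Blocks}
Let $L$ be a triangulated PL sphere or ball. Let $L_0\subset\partial L$ be void, all of $\partial L$, or a ball of full dimension in $\partial L$. Let $U$ be a set of vertices of $L$ and $\Phi$ a union of facets of $I^k$. A {\em block} is a pair
\[A=I^k\times C(L),\qquad E=\Phi\times C(L)\ \cup\ I^k\times\Bigl(C(L_0)\cup\bigcup_{w\in U}L^w\Bigr),\]
with $\dim A=n$. Locally $(A,E)$ is homeomorphic to an intersection of coordinate half-spaces together with some of its facets. So $E$ is a submanifold of the kind required above. We do not assume that $L$ is shellable.

\begin{lemma}\label{block}
Every block is sweepable.
\end{lemma}
\begin{proof}
We use induction on $\dim L$. For $L=\{\emptyset\}$ the block is a cube.

We first show that $L$ may be changed by a bistellar move. Let $L'$ be obtained by replacing $\sigma*\partial\rho$ with $\partial\sigma*\rho$, and let $(A',E'')$ be the block defined by $L'$ and the same $k,\Phi,L_0,U$. Suppose that it is sweepable. Consider the $(n+1)$-cube $\Gamma=I^k\times I^{\sigma\cup\rho}$. It meets $A$ in the facets $\{x_w=0\}$ with $w\in\rho$, and it meets $A'$ in the facets $\{x_w=0\}$ with $w\in\sigma$. Among its other facets, call {\em low} those contained in $\Phi\times I^{\sigma\cup\rho}$ and the $\{x_w=1\}$ with $w\in U$. Call the rest {\em high}.

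Flipping $A$ across $\Gamma$ gives the union of the low facets, $A'$, and the high facets. Apply Lemma \ref{glue} in this order.
\begin{itemize}
\item A low facet $f$ has $f\cap E=f\cap A$. So it meets $E$ and its predecessors in a union of facets of $f$.
\item $A'$ meets the union of $E$ and the low facets in $E''$.
\item $E\cap\Gamma$ lies in the union of $A'$ and the low facets. So a high facet also meets $E$ and its predecessors in a union of its facets.
\end{itemize}
Hence $(A,E)$ is sweepable.

By (PC) we may now assume that $L$ is the boundary of a simplex or a cone $w*\partial L$. In the first case write $L=\delta\cup w*\partial\delta$, with $\delta$ a facet. Then $A$ is the cube $I^k\times I^\delta$ followed by the block $I^{k+1}\times C(\partial\delta)$, attached along $x_w=0$. In the second case $A=I^{k+1}\times C(\partial L)$. If $L_0$ is void or all of $\partial L$, this is a block on $\partial L$. Otherwise let $L_1$ be the ball complementary to $L_0$ in $\partial L$. Then $A$ is the block $I^{k+1}\times C(L_0)$, whose facet $x_w=0$ lies in $E$, followed by the block $I^{k+1}\times C(L_1)$, attached along $I^{k+1}\times C(\partial L_1)$. In each case induction and Lemma \ref{glue} apply.
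\end{proof}

\subsection{The cubical derived subdivision}\label{der}
We need an explicit form of the cubical stellar and derived subdivisions used in \cite{AL}. Let $\Lambda(X)\subset X\times I^X$ be the complex of all cubes $\phi\times[\sigma,\rho]$, where $\rho$ is a possibly empty chain of cubes of $X$, $\sigma\subset\rho$, and $\phi$ is a face of every member of $\rho$. For an upward closed set $\U$ of cubes, let $D_\U(X)$ be the subcomplex defined by
\[\rho\subset\U\quad\text{and}\quad(\sigma\ne\emptyset\ \text{ or }\ \phi\notin\U).\]
Thus $D_\emptyset(X)=X$. When $\U$ contains all the cubes we get
\[D(X)=Q(\sd X,H(X)).\]

Let $\tau$ be maximal among the cubes outside $\U$. Its star in $D_\U(X)$ is the ball $A_\tau=\tau\times C(L_\tau)$. Put $P_\tau=\partial\tau\times C(L_\tau)\cup\tau\times L_\tau^\sq$. The definition shows that $D_{\U\cup\{\tau\}}(X)$ is obtained by the replacement
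\begin{equation}\label{star}
A_\tau\ \longrightarrow\ A_\tau\times1\cup P_\tau\times I .
\end{equation}
If $\tau$ is interior then $P_\tau=\partial A_\tau$. Otherwise $\partial A_\tau=P_\tau\cup\tau\times C(\partial L_\tau)$, and the last piece is the star of $\tau$ in $D_\U(\partial X)$.

The complex $\Lambda(X)$ is built from $X$ by attaching the products $A_\tau\times I$ in turn. For a cube $\psi$ of $X$, it follows that $D_\U(\psi)$ is a ball and that $\Lambda(\psi)$ is a ball with boundary $\psi\cup\Lambda(\partial\psi)\cup D(\psi)$. So $D_\U(X)$ subdivides $X$, and $\Lambda(X)$ subdivides the ball complex $X\times I$.

By Lemma \ref{block}, every $(A_\tau,\emptyset)$ is sweepable. Sweeping them in turn gives
\begin{equation}\label{collar}
X\approx D(X)\cup\Lambda(\partial X).
\end{equation}
Let $X^\circ=D_\U(X)$, where $\U$ is the set of interior cubes. Sweeping only the interior stars gives a thorough sequence of flips from $X$ to $X^\circ$.

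\subsection{Proof of Proposition \ref{fold}}
Let $\kappa:Y\to I^m$ be a folding of a cubicated ball, and put $K=\sd Y$. For a face $\phi=\phi_1\times\dots\times\phi_i$ of $I^i$, let $K_\phi$ be the subcomplex on which, for every $j\le i$, the coordinate $\kappa_j$ is $\le\frac12$, $=\frac12$ or $\ge\frac12$ according as $\phi_j$ is $\{0\}$, $I$ or $\{1\}$. It is a manifold, possibly empty, and $K_\phi\cap\partial Y$ has codimension zero in its boundary. Put
\[Y_i=\bigcup_{\phi\le I^i}\phi\times K_\phi^\sq .\]
This is the inflation of $K^\sq$ along the first $i$ sheets, so $Y_0=K^\sq$ and $Y_m=D(Y)$.

Let $A=\bigcup_\phi\phi\times K_{\phi\times\{1\}}^\sq\subset Y_i$ and $E=A\cap\partial Y_i$. Then $Y_{i+1}$ is obtained from $Y_i$ by replacing $A$ with the upper end of $(A,E)$. Cut $A$ into the pieces $\phi\times K_{\phi\times\{1\}}^w\cong\phi\times C(L)$, where $L$ is the link of the vertex $w$ in $K_{\phi\times\{1\}}$. Order them by increasing $\dim\phi$, and for fixed $\phi$ by any order of the vertices. A piece meets $E$ and its predecessors in
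\[\partial\phi\times C(L)\ \cup\ \phi\times\Bigl(C(L_0)\cup\bigcup_{v\text{ before }w}L^v\Bigr),\]
where $L_0$ is the link of $w$ in $K_{\phi\times\{1\}}\cap\partial Y$. These are blocks, so $(A,E)$ is sweepable. Hence $Y_{i+1}\approx Y_i\cup E\times I$, and $E$ depends only on $\partial Y$ and its folding. Together with (\ref{collar}) this gives
\[Y\approx K^\sq\cup\Theta,\]
where the complex $\Theta$ and its attaching map depend only on $\partial Y$ and its folding.

By (PC) it remains to see that a bistellar move $\sigma*\partial\rho\to\partial\sigma*\rho$ on $K$ changes $K^\sq$ by flips. Attach the facets $\{x_v=1\}$ of $I^{\sigma\cup\rho}$, first for $v\in\sigma$ and then for $v\in\rho$. Each is attached along its facets $x_w=0$ with $w\in\rho$, and $x_w=1$ with $w$ earlier than $v$. If $v\in\sigma$, exactly one of the two facets is used for any $w\in\rho$. If $v\in\rho$, the same holds for any $w\in\sigma$. So this is a shelling, and it ends at the cubical subdivision of the new triangulation. \qed

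\section{Cobordant hypersurfaces give flip equivalent cubications}

\subsection{Local changes}
A {\em local change} $X\to X_1$ in an $n$-ball $N\subset M$ consists of two cubications that coincide on $\overline{M\setminus N}$ and contain $N$ as a subcomplex, together with foldings of $X|_N$ and $X_1|_N$ that agree on $\Fr N$. The boundary of $M$ is allowed to change.

\begin{lemma}\label{local}
\begin{enumerate}
\item If the cubications and foldings of a local change also agree on $N\cap\partial M$, then $X\sim X_1$.
\item Let $X\to X_1$ and $X'\to X_1'$ be local changes in $N$ and $N'$, with $\partial X=\partial X'$ and $\partial X_1=\partial X_1'$. Suppose that $N\cap\partial M=N'\cap\partial M$ is an $(n-1)$-ball $E$. Suppose also that on $E$ the foldings of $X$ and $X'$ agree, as do those of $X_1$ and $X_1'$. Then $X_1\sim X_1'$ implies $X\sim X'$.
\end{enumerate}
\end{lemma}
\begin{proof}
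The first part is Proposition \ref{fold}. For the second, glue $X|_N$ to $X_1|_N$ along the ball $\Fr N$. This gives a folded ball $W$ with boundary $X|_E\cup X_1|_E$. Attach $W$ to $M$ along $X_1|_E$. Choose a homeomorphism $h:M\cup W\to M$ that is the identity outside $W$ and a thin collar on $E$, and that identifies $\partial(X_1\cup W)$ with $\partial X$ in the evident way. The hypothesis gives $h(X_1\cup W)\sim h(X_1'\cup W)$.

By Proposition \ref{fold}, $X_1|_N\cup W\approx X|_N$. So flips take $X$ to a copy of $X_1\cup W$. This copy differs from $h(X_1\cup W)$ by a homeomorphism that fixes $\partial M$ and is supported in a regular neighbourhood of $N$, which is a ball. By (A1), $X\sim h(X_1\cup W)$. The foldings of $X_1'|_{N'}$ and $W$ also match, so the same argument gives $X'\sim h(X_1'\cup W)$.
\end{proof}

\begin{lemma}\label{toD}
Let $\partial X=\partial X'$. If $Q(\sd X,H(X))\sim Q(\sd X',H(X'))$, then $X\sim X'$.
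\end{lemma}
\begin{proof}
Perform the replacements (\ref{star}), first for the interior cubes of $X$ and $X'$, and then simultaneously for the boundary cubes. Realize each one inside $A_\tau$, cube by cube, so that $D_\U(\psi)$ always subdivides $\psi$. Make the same choices on $\partial M$ for $X$ and $X'$.

Each replacement is a local change, the foldings being the inclusions in $\tau\times I^X$ or $\tau\times I^{X'}$. Lemma \ref{local}(1) applies to interior cubes and Lemma \ref{local}(2) to boundary cubes. Hence $D(X)\sim D(X')$ implies $X\sim X'$.

The cubes of $X$ are transverse to $H(X)$. So the inflation $Q(\sd X,H(X))$ can also be realized so that $D(\psi)$ subdivides $\psi$ for every $\psi$. By (A2) the two realizations are isotopic, by isotopies that can be chosen to agree on $\partial M$ for $X$ and $X'$.
\end{proof}

\begin{lemma}\label{Qlocal}
Let $H,H_1$ be subcomplexes of triangulations $T,T_1$ respectively, and let the ball $B$ be a full subcomplex of both. Suppose that $T,T_1$ have the same simplices not contained in $B$, that $H=H_1$ near $\overline{M\setminus B}$, and that $H,H_1$ have foldings on $B$ agreeing on $\Fr B$. Then $Q(T,H)\to Q(T_1,H_1)$ is a local change in $N=\bigcup_{w\in B}T^w$.
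\end{lemma}
\begin{proof}
The set $N$ is a regular neighbourhood of $B$, hence a ball, and it is transverse to the hypersurfaces. Its closed complement is the union of the $T^w$ with $w\notin B$, and there the two constructions coincide.

A cube $[\sigma,\rho]\times\phi$ lies in $N$ when $\sigma$ meets $B$. Then $\rho\cap B$ is a simplex of $B$, and $\phi\le F(\rho)\le F(\rho\cap B)$. So the coordinates $x_w$ together with the folding of $H$ give a folding on $N$, and likewise for $H_1$. For a cube in $\Fr N$ we have $\rho\not\subset B$, so $\rho\cap B\subset\Fr B$ and the two foldings agree.
\end{proof}

\subsection{Changing the triangulation}
\begin{lemma}\label{toT}
Let $\partial X=\partial X'$. Let $T$ be a triangulation in which $H(X)$ and $H(X')$ are subcomplexes and all cubes of $X$ and $X'$ are full subcomplexes. If $Q(T,H(X))\sim Q(T,H(X'))$, then $X\sim X'$.
\end{lemma}
\begin{proof}
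For a subcomplex $J$ of $X$, define a triangulation $T_J$ by using $T$ on $J$ and coning every other cube from its centre, in order of increasing dimension. Then $T_\emptyset=\sd X$ and $T_X=T$, and $H(X)$ is always a subcomplex.

Let $\tau$ be minimal outside $J$, with centre $\hat\tau$. Passing from $T_J$ to $T_{J\cup\{\tau\}}$ retriangulates only the ball $B=\tau*L_\tau$, which is the star of $\hat\tau$ in $T_J$. It is full in both triangulations.

The hypersurface $H(X)$ is folded on $B$. Indeed, let $S$ be the set of cubes having $\tau$ as a facet. Every cube $\psi\ge\tau$ is naturally a face of $\tau\times I^S$. For $p\in B$, the cube $F(p)$ is a face of such a $\psi$, and these identifications are compatible. By Lemma \ref{Qlocal} we get a local change.

Add first the boundary cubes, simultaneously for $X$ and $X'$. For these, $N\cap\partial M$ is a regular neighbourhood in $\partial M$ of the ball $\tau*\partial L_\tau$. On it the cubications and foldings depend only on $\partial X$ and $T$, so Lemma \ref{local}(2) applies. Then add the interior cubes, to which Lemma \ref{local}(1) applies. We obtain the hypothesis of Lemma \ref{toD}.
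\end{proof}

\subsection{Cutting a cobordism}
\begin{lemma}\label{cut}
If $H$ and $H'$ are cobordant, there are hypersurfaces $H=H_0,\dots,H_r=H'$ and $n$-balls $B_j$ with the following property. The hypersurfaces $H_{j-1}$ and $H_j$ coincide on $\partial M$ and near $\overline{M\setminus B_j}$, and they have foldings on $B_j$ that agree on $\partial B_j$.
\end{lemma}
\begin{proof}
Extend the cobordism by products to a hypersurface $V\subset M\times[-1,2]$. Cover this manifold by the relative interiors of finitely many boxes $B\times[a,a']$, where $B$ is a ball and the box lies in a chart for $V$. Then $V$ is folded on each box. Choose a triangulation, linear for the product structure, in which $V$ is a subcomplex and each vertex star lies in the relative interior of a box.

Let $t$ be the height, and let $s<s'$ in $(-1,2)$ be close numbers that are not heights of vertices. Pass from $t-s$ to $t-s'$ through simplexwise linear functions $g$, changing the value at one vertex at a time. If $s'-s$ is small enough, each $g$ increases on vertical segments. So $g^{-1}(0)$ is the graph of a function $M\to[s,s']$. This graph contains no vertex, and therefore has a product neighbourhood compatible with all subcomplexes. Hence $V\cap g^{-1}(0)$ projects to a hypersurface $H_g\subset M$ with the same normal cubes as $V$.

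Changing $g$ at a vertex $v$ moves the graph only inside the star of $v$. If the graph moves at all, the star meets $M\times[s,s']$. For small $s'-s$, the box $B\times[a,a']$ around the star then satisfies $[s,s']\subset[a,a']$. The folding of $V$ on the box induces foldings of both hypersurfaces on $B$. They agree off the projection of the star. They also agree on $\partial M$, over which $V$ is vertical. Finitely many such steps lead from a level below $0$ to a level above $1$.
\end{proof}

\subsection{Proof of Proposition \ref{inj}}
Apply Lemma \ref{cut} to $H(X)$ and $H(X')$. Choose $T$ so that all $H_j$, all $B_j$, and all cubes of $X$ and $X'$ are full subcomplexes. By Lemmas \ref{Qlocal} and \ref{local}(1), $Q(T,H_{j-1})\sim Q(T,H_j)$ for every $j$. Lemma \ref{toT} gives $X\sim X'$. \qed

\section{Realizing the cobordism classes}

We prove Proposition \ref{surj}. An isotopy gives a cobordism. If $X'$ is obtained from $X$ by a flip across $\Gamma$, glue $X\times I$, $\Gamma$ and $X'\times I$ together. The result is a cubication of $M\times[0,2]$, which is a product over $\partial M$ and induces the given markings on the two ends. Its dual hypersurface is a cobordism.

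For surjectivity we add small spheres, as in \cite{Th,F1}. Identify $\Lambda(Z)$ with a collar of $\partial M$, and let $M_0$ be its closed complement. Let $G\subset\Lambda(Z)$ be the preimage of $H(Z)$ under the projection $\Lambda(Z)\to Z$. The marking of $D(Z)=Q(\sd Z,H(Z))$ identifies $(\partial M_0,G\cap\partial M_0)$ with $(Z,H(Z))$.

The union of $G$, a product, and the mirror image of $G$ is cobordant to $H(Z)\times I$, the cobordism being $G\times I$. So every class in $\N(M,Z)$ has a representative $G\cup H_0$, where $H_0\subset M_0$ is a product near $\partial M_0$. Choose a triangulation $T$ of $M_0$ that extends $\sd Z$ and has $H_0$ as a subcomplex. To do so, triangulate the complement of the product collar by a triangulation refining $Z$ on its boundary, and cone the prisms $\psi\times I$ of the collar.

Then $X=Q(T,H_0)\cup\Lambda(Z)$ has boundary $Z$. Its dual hypersurface is the union of $G\cup H_0$ and the sheets $\{x_w=\frac12\}$, one for each vertex $w$ of $T$. Such a sheet bounds the submanifold $R_w=\{x_w\ge\frac12\}$, which misses $\partial M$ and is transverse to the other sheets. It is removed by the cobordism consisting of $\Fr(R_w\times[0,\frac12])$ and the products of the other sheets with $I$. Hence $H(X)$ is cobordant to $G\cup H_0$. \qed

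\section{Strict cubications}

A {\em move} on a ball complex on $M$ replaces a subcomplex $B$, which is an $n$-ball, by a ball complex $B'$ with the same boundary. Thorough sequences of moves are defined as for flips. The {\em trace} of a sequence is obtained by attaching, for each move, an $(n+1)$-cell with boundary $B\cup B'$.

\begin{lemma}\label{trace}
The trace of a thorough sequence from $X$ to $X'$ is a ball complex on a manifold $\widehat M$ that depends only on $M$. The boundary of $\widehat M$ consists of two copies of $M$ glued along $\partial M$, carrying $X$ and $X'$.
\end{lemma}
\begin{proof}
Choose a PL function $f_j\ge0$ on $M$ that is positive exactly on the interior of the $j$-th ball. Draw the $j$-th complex on the graph of $f_1+\dots+f_j$. The trace is the region $0\le t\le\sum f_j$ in $M\times\R$. By thoroughness, the sum is positive exactly on the interior of $M$.

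Given two such functions, triangulate $M$ so that both are simplexwise linear. By (A2) the two regions are homeomorphic by a map that is the identity on both copies of $M$. The final isotopy to $X'$ extends over a collar.
\end{proof}

\begin{lemma}\label{strict}
If a cubication $W$, of any dimension, has strict boundary, then $W^\circ$ is strict. Each cube of $W^\circ$ meets $\partial W$ in at most one face.
\end{lemma}
\begin{proof}
Suppose that $\phi\times[\sigma,\rho]$ and $\phi'\times[\sigma',\rho']$ meet. If $\sigma=\sigma'=\emptyset$, then $\phi$ and $\phi'$ lie in $\partial W$. Otherwise they are faces of any member of $\sigma\cup\sigma'\subset\rho\cap\rho'$. In both cases $\phi\cap\phi'$ is a single face. Finally, $\phi\times[\sigma,\rho]$ meets $\partial W$ in $\phi$ if $\sigma=\emptyset$, and misses it otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $X\sim X'$ be strict, and let $Y$ be either of them. There is a thorough sequence of flips from $Y$ to $X^\circ$: go to $Y^\circ$, back to $Y$, and on to $X^\circ$. Its trace $W$ is a cubication with a shelling that starts from $Y$. By Lemma \ref{strict}, first $\partial W=Y\cup X^\circ$ and then $W^\circ$ are strict.

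We show that a replacement (\ref{star}) at an interior cube $\tau$ preserves the existence of a shelling. It divides each top cube $\Gamma\ge\tau$ into $\Gamma\times1$ and the cubes $\phi\times I$, where $\phi$ runs over the facets of $\Gamma$ not containing $\tau$. Suppose that $\Gamma$ was attached along the ball $B$. Attach first the $\phi\times I$ with $\phi\subset B$, then $\Gamma\times1$, and then the remaining $\phi\times I$.

Each of these is attached along a union of facets. In the first group the union contains $\phi\times0$ but not $\phi\times1$. For $\Gamma\times1$ it is $B\times1$. In the last group it contains $\phi\times1$ but not $\phi\times0$. So we have a shelling. These flips take place inside the ball $B$, so by (A1) they produce the same marking as before.

Thus $W^\circ$ has a shelling from $Y$ to $X^\circ$. Every cubication that occurs in it is a subcomplex of $W^\circ$, and hence is strict. So both $X$ and $X'$ are joined to $X^\circ$ through strict cubications.
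\end{proof}

\section{Flips and bistellar moves}

Call a move a {\em $b$-move} if $B\cup B'$ has at most $b$ cells. The next proposition turns finiteness of cobordism groups into a linear bound. A similar use of finite homotopy groups, for Lipschitz homotopies, is made in \cite{CDMW}.

\subsection{Tiling a trace}
\begin{proposition}\label{tile}
For all $n$ and $b$ there is a constant $c$ with the following property. If $X\sim X'$ and a thorough sequence of $r$ $b$-moves leads from $X$ to $X'$, then $d_\sq(X,X')\le cr$.
\end{proposition}
\begin{proof}
We may assume $b\ge3^n$. Let $R$ be the trace. A {\em tiling} of a ball complex is a cubication of each cell, compatible with faces. We use the following extension property.
\begin{itemize}
\item[(E)] If $K_0$ is a subcomplex of $K$, any tiling of $K\times0\cup K_0\times I$ extends to $K\times I$.
\end{itemize}
Indeed, proceed by increasing dimension. If $P$ is the cubicated ball $\psi\times0\cup\partial\psi\times I$, tile $\psi\times I$ by $P\times I$ and $\psi\times1$ by $\partial P\times I\cup P\times1$.

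\head{Step 1: $R$ has a tiling in which the cubes of $\partial R=X\cup X'$ are undivided.}
Since $X\sim X'$, there is a thorough sequence of flips from $X$ to $X'$. By Lemma \ref{trace}, its trace $W$ is a cubication of the same manifold as $R$, with the same boundary. Put $V=H(W)$.

Take a triangulation that is linear on the cubes of $W$, has mesh less than $\frac14$ in them, and contains the cells of $R$ as subcomplexes. Move each vertex slightly, inside its open cube, to a generic position. This defines a homeomorphism preserving the cubes of $W$, and we apply it to $R$. Now every intersection of $j$ midcubes misses the $(j-1)$-skeleton. Consequently all cells of $R$ are transverse to $V$. For a subdivision $T$ in which $V$ is a subcomplex, $Q(T,V)$ is a tiling of $R$.

It remains to correct the boundary. The complex $\Lambda(\partial R)$ tiles $\partial R\times I$, leading from the undivided cubes to $Q(\sd\partial R,\partial V)$. Triangulate a second copy of $\partial R\times I$ by coning the prisms, with $\sd\partial R$ at one end and $T$ at the other. Inflating $\partial V\times I$ gives a tiling that leads on to the boundary of $Q(T,V)$. Now apply (E) to these two tilings in reverse order.

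\head{Step 2: the tiles of dimension at most $n$ can be made bounded.}
Put $m_0=1$. There are finitely many cubications of $S^{k-1}$ with at most $b\,m_{k-1}$ cubes. For each of them, the corresponding set $\N$ for the $k$-ball is finite. Choose $m_k\ge3^k$ such that each of these classes contains a cubication with at most $m_k$ cubes. This is possible by Proposition \ref{surj}, and obvious for $k=1$.

Suppose that for $j<k$ all $j$-dimensional tiles have at most $m_j$ cubes. The tile of a $k$-cell $\sigma\not\subset\partial R$ is cobordant to one with the same boundary and at most $m_k$ cubes. By Proposition \ref{surj} there is a cubication of $\sigma\times I$ joining the two, which is a product over $\partial\sigma$. Use product tilings over $\partial R$ and over the $(k-1)$-skeleton, and apply (E). The tiling of $R\times1$ satisfies the bound in dimension $k$ as well.

\head{Step 3: counting.}
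For each move $B\to B'$, the tilings of $B$ and $B'$ now have at most $b\max_km_k$ cubes. The tile of the $(n+1)$-cell between them shows that their dual hypersurfaces are cobordant. By Proposition \ref{inj} they are flip equivalent. Only finitely many such pairs of cubicated balls exist up to isomorphism, so a bounded number $c$ of flips suffices for each. Performing these flips for the successive moves leads from $X$ to $X'$.
\end{proof}

\subsection{Proof of Theorem \ref{count}(1)}
By (PC) and (A1), a flip $B\to B'$ changes $\sd X$ by a bounded number of bistellar moves inside $B$. These moves are legal in $M$ because $\sd\partial B$ is a full subcomplex. This gives the lower bound.

For the upper bound, we obtain $\sd X$ by stellar subdivisions, first at the interior cubes and then at the boundary cubes, each in order of decreasing dimension. At $\tau$, the ball $\tau*L$, with $L=L_\tau$, is replaced by $\hat\tau*\partial\tau*L$. We realize this by at most $2\lambda(L)$ $b$-moves, with $b$ depending only on $n$.

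Choose $q$ bistellar moves from $L$ to a shellable complex $L'$ with $s$ facets, where $q+s=\lambda(L)$. Let $P$ be $\tau$ or $\hat\tau*\partial\tau$. A bistellar move on $L$ gives the $b$-move
\[P*\sigma*\partial\rho\ \longrightarrow\ P*\partial\sigma*\rho\ \cup\ \partial\tau*\sigma*\rho .\]
So $q$ moves turn $P*L$ into $P*L'\cup J$, with the same $J$ for both choices of $P$. Perform them with $P=\tau$. Next attach the cells $\hat\tau*\tau*\delta$, for the facets $\delta$ of $L'$ in shelling order. These are $s$ $b$-moves, which replace $\tau*L'$ by the cone on its boundary. Finally undo the first $q$ moves, with $P=\hat\tau*\partial\tau$. The result is
\[\hat\tau*\partial\tau*L\ \cup\ \hat\tau*\tau*\partial L .\]

If $\tau$ is interior, the second piece is absent and $\tau$ has been removed. We perform these moves also at interior vertices, so that the sequence is thorough. At boundary vertices we do nothing. For any other boundary cube, the second piece is a ball attached outside the subdivided complex, and it is the same for $X$ and $X'$. We absorb it by the same homeomorphism for both, exactly as in Lemma \ref{local}(2). A sequence of moves between the subdivided complexes thus gives one between the previous complexes.

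Altogether a thorough sequence of at most $d_\Delta(X,X')+2\ell(X)+2\ell(X')$ $b$-moves joins $X$ to $X'$. Proposition \ref{tile} completes the proof. \qed

\subsection{Proof of Theorem \ref{count}(2)}
Let $n\ge6$. By Novikov's theorem \cite{VKF}, there is a computable sequence of closed triangulated PL $(n-1)$-manifolds $L$ such that no algorithm decides which of them are spheres. For $k=1,2$, let $Y_k$ consist of two copies of $C(L)$ joined by the cylinder $L^\sq\times[0,k]$ with $k$ layers. All vertices other than the two apexes have spheres as links. By (PC), an exhaustive search finds bistellar moves between the barycentric subdivisions of the two cylinders, whatever $L$ is. Let $p(L)$ be their number.

Suppose that $L$ is a sphere. Then $Y_1$ and $Y_2$ are cubications of $S^n$, which we mark so that they agree on the first copy of $C(L)$. By Lemma \ref{block} and (A1), $Y_1\sim Y_2$ and $d_\Delta(Y_1,Y_2)\le p(L)$. A computable bound of the kind excluded in the statement would therefore give a computable $d(L)\ge d_\sq(Y_1,Y_2)$.

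Flips preserve the $2$-colouring of the vertices. The apexes have different colours in $Y_1$ and the same colour in $Y_2$. Hence some apex of $Y_1$ is either removed, or ends as a vertex of $Y_2$ that is not an apex. A flip changes the link of a surviving vertex by at most one bistellar move of simplicial cell complexes. It removes a vertex only when the link is the boundary of a simplex.

So $L$ is within $d(L)$ moves of the boundary of a simplex or of the link of a non-apex vertex of $Y_2$. This condition can be checked, and it implies that $L$ is a sphere. We would thus have an algorithm recognizing the spheres in the sequence, a contradiction. \qed

\subsection{Proof of Corollary \ref{surf}}
All constants here may depend on the surface and its boundary cubication. The moves of \S7.2, applied twice, take $X$ to $\sd^2X$ with a bounded collar. They form a thorough sequence of $O(N)$ $b$-moves.

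The stars in $\sd^2X$ of the centres of the cubes of $X$ form a handle decomposition. Choose a spanning tree of the $1$-skeleton of $X$. Choose also a spanning forest, with as few components as possible, of the graph dual to the remaining interior edges. The number of components is bounded, and by Euler's formula so is the number of edges used by neither. Merging the handles along the tree and the forest divides $\sd^2X$ into boundedly many discs, which meet along boundedly many arcs or circles.

Shell each disc to replace it by the cone on its boundary, at the cost of one move per triangle. The vertices inside the common arcs and circles now have degree four. Remove all but boundedly many of them, by one move each. After $O(N)$ moves we have a ball complex $K$ of bounded size.

Up to homeomorphism fixing the boundary, there are finitely many pairs consisting of such a $K$ and a flip class. For each pair that occurs, fix a cubication $Y$ in the class and a sequence of $b$-moves from $K$ to $Y$. Proposition \ref{tile} gives $d_\sq(X,Y)=O(N)$, with $Y$ from a finite list up to homeomorphism. Members of this list that are flip equivalent up to homeomorphism are so by a bounded number of flips. \qed

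\begin{small}
\begin{thebibliography}{99}
\bibitem{AL} K. Adiprasito and G. Liu, {\em Normal crossing immersions, cobordisms and flips}, arXiv:2001.01108.
\bibitem{BEE} M. Bern, D. Eppstein and J. Erickson, {\em Flipping cubical meshes}, Engineering with Computers 18 (2002), 173--187.
\bibitem{Ca} M. R. Casali, {\em A note about bistellar operations on PL-manifolds with boundary}, Geom. Dedicata 56 (1995), 257--262.
\bibitem{CDMW} G. Chambers, D. Dotterrer, F. Manin and S. Weinberger, {\em Quantitative null-cobordism}, J. Amer. Math. Soc. 31 (2018), 1165--1203.
\bibitem{F1} L. Funar, {\em Cubulations, immersions, mappability and a problem of Habegger}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999), 681--700.
\bibitem{F2} L. Funar, {\em Surface cubications mod flips}, Manuscripta Math. 125 (2008), 285--307; arXiv:math/0501550.
\bibitem{Ki} R. Kirby (ed.), {\em Problems in low-dimensional topology}, in Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997.
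\bibitem{Ko} Ph. G. Korablev, {\em Quadrangulation moves}, arXiv:2608.01044.
\bibitem{Li} A. Liulevicius, {\em A theorem in homological algebra and stable homotopy of projective spaces}, Trans. Amer. Math. Soc. 109 (1963), 540--552.
\bibitem{Mi} S. A. Mitchell, {\em A characterization of the quadrilateral meshes of a surface which admit a compatible hexahedral mesh of the enclosed volume}, STACS 96, Lecture Notes in Comput. Sci. 1046, 465--476.
\bibitem{NO} A. Nakamoto and K. Ota, {\em Diagonal transformations in quadrangulations and Dehn twists preserving cycle parities}, J. Combin. Theory Ser. B 69 (1997), 125--141.
\bibitem{Pa} U. Pachner, {\em P.L. homeomorphic manifolds are equivalent by elementary shellings}, European J. Combin. 12 (1991), 129--145.
\bibitem{RS} C. Rourke and B. Sanderson, {\em Introduction to Piecewise-Linear Topology}, Springer, 1972.
\bibitem{Th} W. Thurston, {\em Hexahedral decomposition of polyhedra}, posting to sci.math, 1993.
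\bibitem{Vo} P. Vogel, {\em Cobordisme d'immersions}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 317--357.
\bibitem{VKF} I. Volodin, V. Kuznetsov and A. Fomenko, {\em The problem of discriminating algorithmically the standard three-dimensional sphere}, Russian Math. Surveys 29:5 (1974), 71--172 (containing S. P. Novikov's theorem).
\bibitem{We} R. Wells, {\em Cobordism groups of immersions}, Topology 5 (1966), 281--294.
\end{thebibliography}
\end{small}
\end{document}
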